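\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Id}{\mathrm{Ideal}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\G}{\mathrm{G}_0}
\newcommand{\U}{\mathrm{U}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Nilpotents and stable rank in pure C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An element of a pure C*-algebra is shown to be a limit of products of two nilpotents exactly when it has no one-sided inverse in any non-zero unital quotient. The method also determines the stable rank of every pure C*-algebra and shows that these algebras are K-stable. For projectionless C*-algebras, strict comparison alone gives almost stable rank one.
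\end{abstract}

\maketitle

\section{Introduction}
A C*-algebra has \emph{strict comparison} if its Cuntz semigroup is almost unperforated, and it is \emph{pure} if this semigroup is also almost divisible (\cite{winter}). Algebras that absorb the Jiang-Su algebra $\ZZ$ are pure (\cite{rordam, aptv}). So are many that do not, such as the reduced C*-algebras of non-abelian free groups (\cite{agkp, aptv}). As in \cite{robert}, we call a C*-algebra \emph{projectionless} if zero is the only projection in each of its quotients. Robert proved in \cite[Theorem 1.1]{robert} that each element of a $\ZZ$-stable projectionless C*-algebra is a limit of products of two nilpotents. We weaken $\ZZ$-stability to pureness, allow projections, and find all such limits.

\begin{theorem}\label{nilpotentsTH}
Let $A$ be a pure C*-algebra and let $x\in A$. The following are equivalent:
\begin{enumerate}[(i)]
\item there are nilpotents $y_n,z_n\in A$ with $y_nz_n\to x$,
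\item $x$ is neither left nor right invertible in any non-zero unital quotient of $A$.
\end{enumerate}
If $A$ is also projectionless, then (i) holds for every $x$, with $y_n$ and $z_n$ in the hereditary subalgebra generated by $x$.
\end{theorem}

The main consequence of Robert's theorem is that the algebra \emph{almost has stable rank one}: every hereditary subalgebra $B$ lies in the closure of the invertibles of $B^\sim$. This turns out to need no divisibility hypothesis. Recall that $A$ has the \emph{Global Glimm Property} if, for all $a\in A_+$ and $\epsilon>0$, some square-zero element of $\overline{aAa}$ generates a closed ideal containing $(a-\epsilon)_+$. Pure C*-algebras and non-elementary simple C*-algebras have this property.

\begin{theorem}\label{projectionlessTH}
A projectionless C*-algebra with strict comparison almost has stable rank one and has the Global Glimm Property.
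\end{theorem}

Thiel has shown that an exact C*-algebra with strict comparison and the Global Glimm Property is pure (\cite[Theorem E]{thiel}). For exact algebras, then, Robert's theorem holds with strict comparison in place of $\ZZ$-stability.

Robert noted that his algebras need not have stable rank one, and asked whether the simple stably projectionless ones do. Fu, Li and Lin answered this affirmatively in \cite{fu-li-lin}, and Lin extended the answer to finite simple pure C*-algebras in \cite{lin}. We compute the stable rank without assuming simplicity.

\begin{theorem}\label{stablerankTH}
Let $A$ have strict comparison and the Global Glimm Property. Then $\sr(A)\in\{1,2,\infty\}$. Moreover,
\begin{enumerate}[(i)]
\item $\sr(A)=1$ if and only if every quotient of $A^\sim$ is finite and $K_0(I)\to K_0(A)$ is injective for every closed ideal $I$ of $A$,
\item $\sr(A)=\infty$ if and only if $A$ has a non-zero unital quotient whose unit is properly infinite.
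\end{enumerate}
\end{theorem}

In particular, a projectionless C*-algebra with strict comparison has stable rank one if all the maps $K_0(I)\to K_0(A)$ are injective, and two otherwise. This K-theoretic criterion was obtained by Santiago for certain inductive limits with finitely many ideals (\cite{santiago}).

\begin{corollary}\label{simpleCOR}
A simple C*-algebra with strict comparison has stable rank one or is purely infinite.
\end{corollary}

For comparison by traces, this dichotomy also comes from combining \cite{lin} with \cite{thiel}. Here 2-quasitraces need not be traces, and neither result is used.

Our last application concerns the group $\U_n(A)$ of unitaries in $1+M_n(A)$. Following \cite{thomsen}, $A$ is \emph{K-stable} if $\U_n(A)\to\U_{n+1}(A)$ is a weak homotopy equivalence for all $n\geq1$.

\begin{theorem}\label{KstableTH}
A C*-algebra $A$ with strict comparison and the Global Glimm Property is K-stable. If $A$ is pure, then so is $C(X,A)$ for every compact metric space $X$.
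\end{theorem}

K-stability of $\ZZ$-stable algebras is due to Jiang (\cite{jiang}; see also \cite{hua}). Seth and Vilalta proved the second assertion when $A$ is simple or has only stably finite quotients, and announced work on K-stability in those two cases (\cite{seth-vilalta}).

\section{Proof of Theorem \ref{nilpotentsTH}}
Throughout, ideals are closed and two-sided, and $A^\sim$ is obtained by adjoining a new unit, even if $A$ has one. We write $\Id(x)$ for the ideal generated by $x$. For $a\geq0$ we write $\Her(a)$ for the hereditary subalgebra generated by $a$, and $p_a$ for its support projection in the bidual. Polar decompositions $x=v|x|$ are also taken in the bidual; recall that $vd\in A$ for $d\in\overline{|x|A}$. The identity components of the groups of invertibles and of unitaries in $1+A$ are denoted by $\G(A)$ and $\U_0(A)$.

We refer to \cite{ara-perera-toms} for Cuntz comparison $\precsim$, the Cuntz semigroup $\Cu(A)$, and compact containment $\ll$. Almost unperforation means that $(j+1)\alpha\leq j\beta$ implies $\alpha\leq\beta$. Almost divisibility means that for $\alpha'\ll\alpha$ and $n\in\N$ there is $\beta$ with $n\beta\leq\alpha$ and $\alpha'\leq(n+1)\beta$. By \cite[Theorem 3.6]{glimm}, the Global Glimm Property is equivalent to the following condition, for $n=2$ or for all $n\geq2$: given $\alpha'\ll\alpha$, there is $\beta$ with $n\beta\leq\alpha$ and $\alpha'\leq\infty\beta$.

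Let us write $x\lhd a$ if $x\in\Id((a-\delta)_+)$ for some $\delta>0$. We use three standard facts.
\begin{enumerate}[(F1)]
\item If $t\in\Id(a)_+$ and $\epsilon>0$, then $(t-\epsilon)_+\lhd a$, and $[(t-\epsilon)_+]\leq m[a]$ for some $m$. Hence $x\lhd t$ implies $x\lhd a$.
\item If $a\precsim b$ and $\epsilon>0$, then $(a-\epsilon)_+=z^*z$ with $zz^*\in\Her(b)$. The polar part of $z$ implements an isomorphism $\Her(z^*z)\cong\Her(zz^*)$ that preserves Cuntz classes.
\item If $A$ is an ideal of $R$, $k\in R_+$ and $x\in A\cap\Id(k)$, then $x\in\Id(k')$ for some positive $k'\in A\cap\Her(k)$.
\end{enumerate}

It is convenient to isolate two properties of a C*-algebra $A$.
\begin{itemize}
\item[(C$_N$)] If $\alpha,\beta\in\Cu(A)$ and $Nj\alpha\leq j\beta$ for some $j\geq1$, then $\alpha\leq\beta$.
\item[(S)] For all $a\in A_+$ and $\epsilon>0$ there are orthogonal $a',a''\in\Her(a)_+$ with $(a-\epsilon)_+\in\Id(a')\cap\Id(a'')$.
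\end{itemize}
Strict comparison implies (C$_2$). The splitting property (S) is studied in \cite{soft}, and follows from the Global Glimm Property. By iterating (S), if $x\lhd f$ then $\Her(f)$ contains any finite number of pairwise orthogonal positive elements $f_i$ with $x\lhd f_i$. We call $A$ \emph{admissible} if it has the Global Glimm Property and (C$_N$) for some $N$. Strict comparison, pureness and admissibility pass to hereditary subalgebras of $A\otimes\mathcal K$.

The first lemma is a variant of well-known facts on unitary polar decomposition.

\begin{lemma}\label{polar}
Let $A$ be an ideal of a unital C*-algebra $R$ and let $x=v|x|\in R$.
\begin{enumerate}[(i)]
\item If $x$ is a limit of elements $Wh$ with $W\in\G(A)$ and $h\in R_+$, then $x\in\overline{\U_0(A)|x|}$.
\item Suppose that $x-|x|\in A$, that $e\in\Her(|x|)$ is a positive contraction, and that $\|(u-v)e\|<1/2$ for some $u\in\U_0(A)$. Then there is $w\in\U_0(A)$ such that $wd=vd$ whenever $ed=d$.
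\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may take each $h$ invertible. The polar part of $Wh$ is $1$ modulo $A$, and a path from $W$ to $1$ shows that it lies in $\U_0(A)$. Since $|Wh|\to|x|$, the claim follows.

(ii) Replacing $x$ by $u^*x$, assume that $u=1$. Put
\[
z=1+(v-1)e-ve(v^*-1)(1-e).
\]
Then $z\in1+A$ and $\|z-1\|<1$. If $ed=d$, then $zd=vd$ and $z^*vd=d$, so $|z|d=d$. Take $w=z|z|^{-1}$.
\end{proof}

Note also that the set of $d\in\overline{|x|R}$ with $vd\in\overline{\U_0(A)d}$ is closed, and contains $\overline{dR}$ along with $d$. We use this without further mention.

Next we need a substitute for orthogonal complements. Given $f\in A_+$, $\eta>0$ and a positive $q\in A^{**}$ with $fqf\in A$, set
\[
f\ominus_\eta q=f(\eta f^2-fqf)_+f\in\Her(f)_+.
\]

\begin{lemma}\label{complement}
The element $g=f\ominus_\eta q$ has the following properties.
\begin{enumerate}[(i)]
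\item $\eta f^4\leq g+f^2qf^2$. In particular, $[f]\leq[g]+[q]$ if $q\in A$.
\item $p_gqp_g\leq\eta p_g$.
\item If $q\in A$, $\pi$ is a representation, and $\langle\pi(q)\xi,\xi\rangle<\eta$ for some unit vector $\xi$ in the closure of the range of $\pi(f)$, then $\pi(g)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $h=(\eta f^2-fqf)_+$ and $z=fh^{1/2}$, so that $g=zz^*$. Then (i) follows from $\eta f^2\leq h+fqf$, and (ii) from $z^*(\eta-q)z=h^2\geq0$. If $\pi(g)=0$, this identity gives $\pi(h)=0$. Thus $\pi(f(\eta-q)f)\leq0$, which proves (iii).
\end{proof}

Approximating two-sided zero divisors by invertibles is a strategy due to R\o rdam (\cite{rordam-uhf}). In \cite[Lemma 2.1]{robert} the room for it comes from a tensor factor $\ZZ$. We instead write $|x|$ as a sum of Cuntz-small pieces, which need not commute, and move them one at a time by elementary operations like those in Whitehead's lemma.

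\begin{proposition}\label{key}
Let $A$ be an ideal of a unital C*-algebra $R$, and assume that $A$ satisfies \textup{(C$_N$)} and \textup{(S)}. Let $x=v|x|\in R$, where $|x|=b+t$ with $b\in R_+$, $t\in A_+$ and $vb=b$. Suppose that $fx=xf=0$ and $t\in\Id(f)$ for some $f\in A_+$. Then $x\in\overline{\U_0(A)|x|}$.

In particular, this holds if $x\in A$, $f\in A_+$, $fx=xf=0$ and $x\in\Id(f)$.
\end{proposition}
\begin{proof}
Replacing $t$ by $(t-\epsilon)_+$, we may assume that $t\lhd f$. Put $E=\overline{|x|R}$, so that $fE=fvE=0$, and put $M=2N+1$. Choose pairwise orthogonal $g_1,\dots,g_M,f'\in\Her(f)_+$ with $t\lhd g_i$ and $t\lhd f'$, and let $f_0=g_1+\dots+g_M$.

The products $z=g_1r_1g_2\cdots r_{M-1}g_M$, with $r_i\in A$, generate the ideal $\bigcap_i\Id(g_i)$, and they satisfy $M[z^*z]\leq[f_0]$. Approximate $t^{1/2}$ by finite sums of elements $r^*z^*zr$ and multiply on both sides by $t^{1/4}$. This shows that $t$ is a limit of sums $c_1+\dots+c_n$ with
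\[
c_j\in\Her(t)_+,\qquad M[c_j]\leq[f_0].
\]
Fix such a sum, and then choose pairwise orthogonal $f_1,\dots,f_n\in\Her(f')_+$ with $t\in\Id(f_j)$. Let $R_j$ be the two-sided annihilator of $f_{j+1},\dots,f_n$ in $R$. Put $A_j=A\cap R_j$ and $b_j=b+c_1+\dots+c_j$. It suffices to prove that
\begin{equation}\label{induction}
vb_j\in\overline{\U_0(A_j)b_j},\qquad j=0,\dots,n.
\end{equation}
This is trivial for $j=0$. Assume it for $j-1$.

Fix $\delta>0$ and a positive contraction $e\in C^*(b_{j-1})$ that acts as a unit on $(b_{j-1}-\delta)_+$. Put
\[
h=(b_{j-1}-\delta)_++c_j,\qquad y=(1-e)h=(1-e)c_j,\qquad c=yy^*.
\]
Then $e,h,y\in E$ and $c\precsim c_j$. Let $0<\eta<1/2$. By the inductive hypothesis there is $u\in\U_0(A_{j-1})$ with $\|(u-v)e\|<\eta$. Choose a positive contraction $\rho=\varphi(c)$, with $\varphi$ vanishing near $0$, such that $\|\rho y-y\|<\eta$. Put
\[
q=u\rho u^*,\qquad g=f_0\ominus_{\eta^2}q,\qquad\beta=[g+f_j].
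\]
By Lemma \ref{complement}, $2N[c]+[q]\leq[f_0]\leq\beta+[q]$. Since $c\in\Id(f_j)$, we also have $[q]\leq m\beta$ for some $m$. Using the first inequality $m$ times,
\[
2Nm[c]\leq m\beta+[q]\leq2m\beta.
\]
Thus $[c]\leq\beta$, and (F2) gives $s\in A$ with $s^*s=\rho$ and $ss^*\in\Her(g+f_j)$.

We have $s^*\in E$ and $s^*vE=0$. Since $f_ju=f_j$, we have $f_jq=0$, so $\|s^*qs\|\leq\eta^2$ by Lemma \ref{complement} (ii). Therefore
\begin{equation}\label{estimates}
\|s^*u\rho^{1/2}\|\leq\eta,\qquad\|s^*us^*\|\leq\eta,\qquad\|s^*ue\|=\|s^*(u-v)e\|\leq\eta.
\end{equation}
Define
\[
W_1=1+s(1-e)u^*,\qquad W_2=1+(v-u)s^*,\qquad W_3=1-s(1-e)v^*.
\]
These elements have norm at most $3$. They lie in $1+A_j$, because $f_is=0$ and $f_iuE=f_ivE=0$ for $i>j$. By \eqref{estimates} and $s^*vE=0$, we have $\|(W_i-1)^2\|\leq2\eta<1$. Hence $W_i\in\G(A_j)$.

Write $\approx$ for equality up to $C\eta$, where $C$ depends only on $\|h\|$. From $h=eh+y$ we get $s^*uh\approx0$ and $(v-u)h\approx(v-u)y$. It follows that
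\begin{align*}
W_1uh&=uh+sy,\\
W_2(uh+sy)&\approx uh+sy+(v-u)\rho y\approx vh+sy,\\
W_3(vh+sy)&=vh.
\end{align*}
Letting $\eta\to0$, we find that $vh\in\overline{\G(A_j)h}$. Lemma \ref{polar} (i), applied in $R_j+\C1$, gives $vh\in\overline{\U_0(A_j)h}$. Letting $\delta\to0$ proves \eqref{induction}.
\end{proof}

Condition (ii) of Theorem \ref{nilpotentsTH} provides only separate left and right annihilators. The next three lemmas produce a common one.

\begin{lemma}\label{small}
Let $A$ be admissible and let $k,l,t\in A_+$ with $t\in\Id(k)\cap\Id(l)$. Let $x\lhd t$ and $m\in\N$. Then there is $z\in\overline{lAk}$ with $x\lhd|z|$ and $m[|z|]\leq[l]$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ with $x\lhd(t-2\delta)_+$, and $j$ with $[(t-\delta)_+]\leq j[k],j[l]$. The Global Glimm Property gives $[c]\in\Cu(A)$ with $Njm[c]\leq[(t-\delta)_+]$ and $[(t-2\delta)_+]\leq\infty[c]$. By (C$_N$), $m[c]\leq[k],[l]$. For small $\gamma>0$ we have $x\lhd(c-\gamma)_+$. Write $(c-\gamma)_+=z_1^*z_1=z_2^*z_2$ with $z_1z_1^*\in\Her(k)$ and $z_2z_2^*\in\Her(l)$, and take $z=z_2z_1^*$.
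\end{proof}

\begin{lemma}\label{orthogonal}
Let $A$ be admissible, let $k\in A_+$, and let $l$ be a full positive element of $A^\sim$. Let $x\lhd k$ and $\gamma>0$. Then there is $z\in\overline{lAk}$ with $x\lhd|z|$ and $\|p_{z^*z}\,p_{zz^*}\|<\gamma$.
\end{lemma}
\begin{proof}
Fix $\eta>0$ with $6\eta<\gamma^2$, an element $t\in A_+$ with $x\lhd t\lhd k$, and $m$ with $[1]\leq m[l]$ in $\Cu(A^\sim)$. By (F3) and Lemma \ref{small}, there is $c\in\Her(k)_+$ with $t\lhd c$ and $m[c]\leq[l]$. Choose positive contractions $k_0,q_0\in C^*(c)$ with $q_0k_0=k_0$ and $t\lhd k_0$. By (S) and functional calculus, there are positive contractions $k_1,k_2,q_1\in\Her(k_0)$ with
\[
q_1k_1=k_1,\qquad q_1k_2=0,\qquad t\in\Id(k_1)\cap\Id(k_2).
\]
Let $g_0=l\ominus_\eta q_0$ and $Q=A^\sim/\Id(g_0)$, which may be zero. Denote images in $Q$ by bars. By Lemma \ref{complement} (i),
\[
[1_Q]\leq m[\bar l]\leq m[\bar q_0]\leq[\bar l].
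\]
So $\Her(\bar l)$ contains a projection $p$ equivalent to $1_Q$. Put $g_1=p\ominus_\eta\bar q_1$ and $g_2=\bar k_0\ominus_\eta p$, and consider the subalgebras
\[
H_1=\{h\in\Her(k_1):\bar h\in\Id(g_1)\},\qquad H_2=\{h\in\Her(k_0):\bar h\in\Her(g_2)\}.
\]
We claim that every irreducible representation $\pi$ of $A^\sim$ satisfies the following.
\begin{enumerate}[(a)]
\item If $\pi(t)\neq0$, then $\pi(H_1)\neq0$ or $\pi(H_2)\neq0$.
\item There is a unit vector $\xi$ in the closure of the range of $\pi(l)$ such that $\langle\pi(h)\xi,\xi\rangle\leq\eta$ for all positive contractions $h\in H_1\cup H_2$.
\end{enumerate}

In (a), both $\pi(k_1)$ and $\pi(k_2)$ are non-zero. If $\pi$ is non-zero on the preimage of $\Id(g_1)$, then $\pi(H_1)\neq0$ by irreducibility. Otherwise $\pi$ factors through $Q$ and $\pi(g_1)=0$, so $\pi(p\bar q_1p)\geq\eta\pi(p)$ by Lemma \ref{complement} (iii). Take $\xi\neq0$ in the range of $\pi(k_2)$, and solve $\pi(p\bar q_1)\zeta=\pi(p)\xi$ for $\zeta$ in the range of $\pi(p)$. The vector $\xi-\pi(q_1)\zeta$ is non-zero, since its two terms are orthogonal. It lies in the closure of the range of $\pi(k_0)$ and is killed by $\pi(p)$. Thus $\pi(g_2)\neq0$, and so $\pi(H_2)\neq0$.

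For (b) we use Lemma \ref{complement} (ii). If $\pi(g_0)\neq0$, take $\xi$ in its range and note that $h\leq q_0$. Otherwise $\pi$ factors through $Q$. Every unit vector in the range of $\pi(p)$ then works for $H_2$, because $\|p\,p_{g_2}\|^2\leq\eta$. If $\pi(g_1)=0$, then $\pi(H_1)=0$. If not, take $\xi$ in the range of $\pi(g_1)$ and note that $h\leq q_1$ for positive contractions $h\in H_1$. This proves the claim.

By (a), $t\in\Id(h_1+h_2)$ for some $h_i\in(H_i)_+$. Choose $t'=(t-\epsilon)_+$, with $\epsilon>0$, such that $x\lhd t'$. For small $\delta>0$, the element $t'$ lies in the ideal generated by $(h_1-\delta)_+$ and $(h_2-\delta)_+$. Put
\[
q=\min(1,h_1/\delta)+\min(1,h_2/\delta),\qquad k'=(q-1/2)_+,\qquad g=l\ominus_{3\eta}q.
\]
Then $k'\in\Her(k)$ and $t'\in\Id(k')$. By (b) and Lemma \ref{complement} (iii), $g$ is full in $A^\sim$. Since $p_{k'}\leq2q$, we have $\|p_{k'}p_g\|^2\leq6\eta$. Finally, (F3) and Lemma \ref{small} give $z\in\overline{gAk'}$ with $x\lhd|z|$.
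\end{proof}

\begin{lemma}\label{similar}
Let $A$ be admissible, and let $x\in A$ be neither left nor right invertible in any non-zero unital quotient of $A$. Then $x$ is a limit of elements $S^{-1}x'S$, where $S\in\G(A)$, and where $fx'=x'f=0$ and $x'\in\Id(f)$ for some $f\in A_+$.
\end{lemma}
\begin{proof}
A quotient of $A^\sim$ in which $x$ has a one-sided inverse is a quotient of $A$. So for $\epsilon>0$ the elements $k=(\epsilon-|x|)_+$ and $l=(\epsilon-|x^*|)_+$ are full in $A^\sim$. Write $x=v|x|$ and put $y=v(|x|-\epsilon)_+$. Then $yk=ly=0$, and $y\lhd k'$ for some positive $k'\in A\cap\Her(k)$.

Let $0<\gamma<1$. Apply Lemma \ref{orthogonal} to $y$, $k'$ and $l$, and modify the modulus of the resulting $z$ by functional calculus. We obtain a contraction $z\in\overline{lAk'}$ and $e,f\in\Her(k')_+$ with
\[
\|z^2\|<\gamma,\qquad z^*ze=e,\qquad ef=f,\qquad y\in\Id(f).
\]
Note that $z^*y=0$ and $yf=0$. Put $Z=1+\gamma z$ and $\theta=\gamma^{-1}(z^*)^2z$. Then $\|\theta\|<1$ and $\gamma^{-1}z^*Ze=(1+\theta)e$. Hence $r=\gamma^{-1}(1+\theta)^{-1}z^*Z$ satisfies $re=e$ and $rZ^{-1}y=0$.

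Let $S=1+e(r-1)$. Then $(S-1)^2=0$, $Sf=f$ and $fS=fr$. It follows that $f$ annihilates $x'=SZ^{-1}yS^{-1}$ on both sides. Also $x'\in\Id(f)$, and $S^{-1}x'S=Z^{-1}y\to x$ as $\epsilon,\gamma\to0$.
\end{proof}

The nilpotents will come from a triangular factorization, as they do for scalar matrices (compare \cite{sourour}). We regard $M_n$ as the lower right corner of $M_{n+1}$.

\begin{lemma}\label{LU}
If $D$ is admissible, then every element of $M_n\otimes M_n\otimes D$ is a limit of products of two nilpotents of $M_{n+1}\otimes M_{n+1}\otimes D$.
\end{lemma}
\begin{proof}
Let $B=M_n(D)$ and $C=M_{n+1}(D)$. By Proposition \ref{key}, every element of $B$ is a limit of invertibles of $C^\sim$. We show by induction on $j$ that each $X\in M_j(B)$ is a limit of products $LU$, with $L$ lower and $U$ upper triangular in $M_j(C^\sim)$. This is trivial for $j=1$. For $j>1$, replace the upper left entry of $X$ by a nearby invertible $W\in C^\sim$, and write the result as
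\[
\begin{pmatrix}W&r\\c&X'\end{pmatrix}=
\begin{pmatrix}1&0\\cW^{-1}&1\end{pmatrix}
\begin{pmatrix}1&0\\0&X'-cW^{-1}r\end{pmatrix}
\begin{pmatrix}W&r\\0&1\end{pmatrix}.
\]
Since $B$ is hereditary in $C^\sim$, we have $X'-cW^{-1}r\in M_{j-1}(B)$, and the inductive hypothesis applies.

Now let $j=n$. Multiplying $L$ on the left and $U$ on the right by an approximate unit of $C$, we may take $L,U\in M_n(C)$. Let $\sigma=\sum_{i=1}^ne_{i+1,i}\in M_{n+1}$. Then $LU=(L\sigma)(\sigma^*U)$, and both factors are strictly triangular in $M_{n+1}(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotentsTH}]
In a non-zero unital C*-algebra, the elements with a one-sided inverse form an open set that contains no product of two nilpotents. Thus (i) implies (ii).

Assume (ii). The set of elements satisfying (i) is closed and invariant under similarity. By Lemma \ref{similar}, we may assume that $fx=xf=0$ and $x\in\Id(f)$ for some $f\in A_+$. Put $a=x^*x+xx^*$ and let $\epsilon>0$. It suffices to prove (i) for each $y\in\Her((a-3\epsilon)_+)$.

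Choose orthogonal $f_1,f_2\in\Her(f)_+$ with $(a-\epsilon/2)_+\lhd f_i$. Then $\alpha=[(a-\epsilon)_+]$ satisfies $\alpha\leq m[(f_1-\delta)_+]$ for some $m$ and $\delta>0$. With $\omega=\alpha+[(f_1-\delta)_+]$, we have $(m+1)\alpha\leq m\omega$ and $\omega\ll[a+f_1]$. Choose $n$ so large that
\[
K:=m((n+1)^2+1)<(m+1)n^2.
\]
Almost divisibility gives $[d]$ with $(n+1)^2[d]\leq[a+f_1]$ and $\omega\leq((n+1)^2+1)[d]$. Then
\[
(K+1)\alpha\leq n^2(m+1)\alpha\leq n^2m\omega\leq Kn^2[d],
\]
so $\alpha\leq n^2[d]$. Pick $d'=(d-\gamma)_+$, with $\gamma>0$, such that $[(a-2\epsilon)_+]\leq n^2[d']$, and let $D=\Her(d')$.

By (F2), we may identify $M_{n+1}\otimes M_{n+1}\otimes D$ with a hereditary subalgebra of $\Her(a+f_1)$. Again by (F2), there is $z=v|z|$ with $z^*z=(a-3\epsilon)_+$ and $zz^*\in M_n\otimes M_n\otimes D$. We have $f_2z=zf_2=0$ and $z\in\Id(f_2)$. Proposition \ref{key} gives unitaries $u_i\in A^\sim$ with $u_i|z|\to z$. Hence $u_iyu_i^*\to vyv^*\in M_n\otimes M_n\otimes D$, and Lemma \ref{LU} shows that $y$ satisfies (i).

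If $A$ is projectionless, then $\Her(x^*x+xx^*)$ is pure and has no non-zero unital quotient. The last assertion follows by working in this subalgebra.
\end{proof}

\section{Proofs of Theorems \ref{projectionlessTH} and \ref{stablerankTH}}

\begin{proof}[Proof of Theorem \ref{projectionlessTH}]
Let $a\in A_+$, $\epsilon>0$ and $f=a(\epsilon-a)_+$. Modulo $\Id(f)$, the spectrum of $a$ misses $(0,\epsilon)$. Since $A$ is projectionless, $a\in\Id(f)$. As $f$ is orthogonal to $(a-\epsilon)_+$, every hereditary subalgebra $B$ of $A$ satisfies (S). If $a\in B_+$, Proposition \ref{key} applies in $B$ to every element of $\Her((a-\epsilon)_+)$. Such elements are dense in $B$ as $a$ and $\epsilon$ vary. Thus $A$ almost has stable rank one.

For the Global Glimm Property we use a genericity argument of the kind employed under stable rank one in \cite{aprt}. Given $a$ and $\epsilon$, choose orthogonal $k,l\in\Her(a)_+$ with $(a-\epsilon/2)_+\in\Id(k)\cap\Id(l)$. This ideal is generated by the space $E=\overline{lAk}$, whose elements have square zero. So $(a-\epsilon)_+$ lies in the ideal generated by finitely many elements $(|z_i|-2\delta)_+$, with $z_i\in E$ and $\delta>0$. Put $s_i=(|z_i|-\delta)_+$ and
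\[
O_i=\{r\in E:\|crd-s_i\|<\delta\text{ for some }c,d\in A\}.
\]
Each $O_i$ is open in $E$, and $(|z_i|-2\delta)_+\in\Id(r)$ for $r\in O_i$. It suffices to show that each $O_i$ is dense, since any element of $\bigcap_iO_i$ then has the required property.

Choose a contraction $z\in E$ with $z^*zs_i=s_i$. Given $r\in E$, take an invertible $W\in\Her(l)^\sim$ close to $rz^*\in\Her(l)$. Then $r'=r+(W-rz^*)z\in E$ is close to $r$, and $z^*W^{-1}r's_i=s_i$. Thus $r'\in O_i$.
\end{proof}

For the stable rank we need a form of Proposition \ref{key} with separate left and right annihilators.

\begin{proposition}\label{extension}
Let $A$ be an admissible ideal of a unital C*-algebra $R$. Let $x\in R$ and $k,l\in R_+$ satisfy
\[
xk=lx=0,\qquad x-|x|\in A\cap\Id(k)\cap\Id(l).
\]
Then $x\in\overline{\U_0(A)|x|}$. In particular, $x$ is a limit of invertibles of $R$.
\end{proposition}
\begin{proof}
By (F3), we may assume that $k,l\in A$. Write $x=va$ with $a=|x|$, and put $q=(v-1)^*(v-1)$. Then $aqa=(x-a)^*(x-a)$ lies in $\Id(k)\cap\Id(l)$, and so does $t_0=a^2qa^2$. Let $g=a\ominus_{1/9}q$. By Lemma \ref{complement}, $\|(v-1)p_g\|\leq1/3$ and $\Her(g+t_0)=\Her(a)$. It therefore suffices to show, for each $\epsilon>0$, that
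\[
v(b+t)\in\overline{\U_0(A)(b+t)},\qquad\text{where }b=(g-\epsilon)_+\text{ and }t=(t_0-\epsilon)_+.
\]
Lemma \ref{polar} (ii) gives $w\in\U_0(A)$ with $wb=vb$. Replacing $x,v,l$ by $w^*x,w^*v,w^*lw$, we may assume that $vb=b$. Then $B=\Her(k+l)$ annihilates $b$.

By Lemma \ref{small} there is $z_0=v_0|z_0|\in\overline{lAk}$ with $t\lhd|z_0|$. Choose a square-zero $r\in\Her(|z_0|)$ with $t\lhd|r|$. Put $z=v_0r\in\overline{lAk}$ and $r'=v_0rv_0^*\in B$. Then
\[
zr=0,\qquad z^*z=r^*r,\qquad r'z=0,\qquad zz^*=r'r'^*.
\]
Hence $z$ has no one-sided inverse in any non-zero unital quotient of $B$. By Lemma \ref{similar} and Proposition \ref{key}, $z$ is a limit of positive multiples of elements of $\G(B)$.

Choose $\delta>0$ such that $f=(|z|-\delta)_+\in\Her(k)$ satisfies $t\in\Id(f)$. By both parts of Lemma \ref{polar}, there is $u\in\U_0(B)$ with $ufu^*=(|z^*|-\delta)_+\in\Her(l)$. Now $f$ annihilates $u^*v(b+t)$ on both sides, and $u^*vb=b$. Proposition \ref{key}, applied to $u^*v(b+t)$, completes the proof.
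\end{proof}

We recall some facts from \cite{rieffel}. Stable rank does not increase on passing to quotients. Stable rank one passes to matrix algebras and implies finiteness. A non-zero C*-algebra with a properly infinite unit has infinite stable rank.

\begin{proof}[Proof of Theorem \ref{stablerankTH}]
(i) By the six-term exact sequence, $K_0(I)\to K_0(A)$ is injective if and only if $K_1(A)\to K_1(A/I)$ is surjective. If $\sr(A)=1$, every invertible matrix over $A^\sim/I$ is close to the image of an invertible matrix over $A^\sim$. So the stated conditions are necessary.

Conversely, assume them. It suffices to approximate each $x=v|x|\in1+A$ by invertibles. Let $0<\epsilon<1$, and put
\[
k=(\epsilon-|x|)_+\in A,\qquad l=(\epsilon-|x^*|)_+\in A,\qquad y=v(|x|-\epsilon)_+.
\]
In a finite quotient, $|x|\geq\epsilon$ if and only if $|x^*|\geq\epsilon$. Hence $k$ and $l$ generate the same ideal $I$, and $x$ is invertible modulo $I$. Let $w\in A^\sim/I$ be its unitary polar part. The $K_1$-class of $w$ lifts to $A$, and unitaries homotopic to $1$ always lift. So for some $n$ there is a unitary $U\in M_{n+1}(A^\sim)$ lifting $w\oplus1_n$.

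Put $Y=U^*(y\oplus1_n)$. Then $Y-|Y|\in M_{n+1}(I)$. Proposition \ref{extension} applies to $Y$, with annihilators $k\oplus0$ and $U^*(l\oplus0)U$. Thus $y\oplus1_n$ is a limit of invertible matrices. Their lower right $n\times n$ blocks are eventually invertible, and the Schur complements of these blocks are invertibles of $A^\sim$ converging to $y$. Since $\|x-y\|\leq\epsilon$, we conclude that $\sr(A)=1$.

(ii) It remains to prove that $\sr(A)\leq2$ if $A$ has no quotient as in (ii). We must approximate a column $(x_1,x_2)^T$ over $A^\sim$ by left invertible columns. After a perturbation and multiplication by an invertible scalar matrix, we may assume that $x_1\in1+A$ and $x_2\in A$. Let $\epsilon>0$ and put
\[
X=\begin{pmatrix}x_1&0\\x_2&0\end{pmatrix}=V|X|,\qquad Y=V(|X|-\epsilon)_+,\qquad l=(\epsilon-|X^*|)_+.
\]
Suppose that $l$ is not full in $M_2(A^\sim)$. Then $XX^*$ is invertible over some non-zero quotient $Q$ of $A^\sim$, so $1_Q\oplus1_Q\precsim1_Q$. Such a $Q$ has no character and is therefore a quotient of $A$, contrary to our assumption. Hence $l$ is full. Since $Y-|Y|\in M_2(A)$, Proposition \ref{extension} applies with $k=e_{22}$, and $Y$ is a limit of invertible matrices. Their first columns are left invertible, and $\|X-Y\|\leq\epsilon$.
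\end{proof}

\begin{proof}[Proof of Corollary \ref{simpleCOR}]
Suppose that $\sr(A)\neq1$. Then $A$ is non-elementary, and by Theorem \ref{stablerankTH} there is a non-unitary isometry $s\in1+A$. Put $p=1-ss^*$ and $a=(1-s)^*(1-s)$, both in $A$. In the Toeplitz algebra $C^*(s)$, the operator $(a-1)_+$ has infinite rank, so $\infty[p]\leq[(a-1)_+]$. Let $b,d\in A_+$ be non-zero. By simplicity, there is $m$ such that
\[
(m+1)[d]\leq\infty[p]\leq[(a-1)_+]\leq m[b].
\]
Hence $d\precsim b$, and $A$ is purely infinite.
\end{proof}

\section{Proof of Theorem \ref{KstableTH}}
The next lemma is the reason for allowing an arbitrary constant in (C$_N$).

\begin{lemma}\label{interval}
If $A$ is admissible, then so is $C([0,1],A)$.
\end{lemma}
\begin{proof}
We may assume that $A$ is stable and has (C$_N$). We claim that, for positive $a,b\in C([0,1],A)$,
\begin{equation}\label{pointwise}
2[a(t)]\leq[b(t)]\text{ for all }t\quad\Longrightarrow\quad a\precsim b.
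\end{equation}
This gives (C$_{2N}$) for $C([0,1],A)$.

Let $\epsilon>0$. By continuity, compactness and (F2), there is a partition of $[0,1]$ into intervals $T_i=[t_{i-1},t_i]$, and there are $x_i,x_i'\in\overline{bC(T_i,A)}$, such that
\[
x_i^*x_i=x_i'^*x_i'=(a-\epsilon)_+|_{T_i},\qquad x_i^*x_i'=0.
\]
Apply Proposition \ref{extension} in $\Her(b(t_i))^\sim$ to $(x_ix_{i+1}^*)(t_i)$, with $k=(x_{i+1}'x_{i+1}'^*)(t_i)$ and $l=(x_i'x_i'^*)(t_i)$. It yields $u\in\U_0(\Her(b(t_i)))$ with $ux_{i+1}(t_i)$ as close as we wish to $x_i(t_i)$. Lift $u$ to a unitary in $1+\Her(b|_{T_{i+1}})$, and multiply $x_{i+1}$ and $x_{i+1}'$ on the left by this lift. Doing so for $i=1,2,\dots$ in turn makes all the jumps arbitrarily small. After small perturbations within $\overline{bC(T_i,A)}$, the $x_i$ join to an element $x\in\overline{bC([0,1],A)}$, with $x^*x$ arbitrarily close to $(a-\epsilon)_+$. This proves \eqref{pointwise}.

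To check the Global Glimm Property, fix $b\geq0$ and $\epsilon>0$. Take a finite partition of unity $(\varphi_i)$, with at most two functions non-zero at any point, and points $s_i$ such that $\|b(t)-b(s_i)\|<\epsilon$ on the support of $\varphi_i$. Choose $d_i\in A_+$ with
\[
8N[d_i]\leq[(b(s_i)-\epsilon)_+],\qquad(b(s_i)-2\epsilon)_+\in\Id(d_i).
\]
Put $d=\sum_i\varphi_id_i$. Then $8N[d(t)]\leq2[b(t)]$, so $4[d(t)]\leq[b(t)]$ for all $t$. By \eqref{pointwise}, $2[d]\leq[b]$. Checking in irreducible representations shows that $(b-3\epsilon)_+\in\Id(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KstableTH}]
Fix $n\geq1$ and let $p=e_{n+1,n+1}$. For an admissible C*-algebra $B$, put
\[
\Sigma(B)=\{x\in p+M_{n+1}(B):x^*x=p\text{ and }1-xx^*\text{ is full in }M_{n+1}(B^\sim)\}.
\]
The group $\U_{n+1}(B)$ acts on $\Sigma(B)$ by left multiplication, and the stabilizer of $p$ is $\U_n(B)$. If $x,y\in\Sigma(B)$ are close, then the polar part of $yx^*+(1-yy^*)(1-xx^*)$ is an element of $\U_{n+1}(B)$ near $1$. It carries $x$ to $y$ and depends continuously on $y$.

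By Proposition \ref{extension}, with $k=1-p$ and $l=1-xx^*$, the orbit $\U_0(M_{n+1}(B))p$ is dense in $\Sigma(B)$. By the previous paragraph, it is all of $\Sigma(B)$. Thus $\Sigma(B)$ is path connected, and $u\mapsto up$ is a fibre bundle $\U_{n+1}(B)\to\Sigma(B)$ with fibre $\U_n(B)$.

Fullness can be checked in irreducible representations. So the space of based maps $S^j\to\Sigma(A)$ is $\Sigma(C_0(\mathbb R^j,A))$. By Lemma \ref{interval}, $C([0,1]^j,A)$ and its ideal $C_0(\mathbb R^j,A)$ are admissible. Hence all homotopy groups of $\Sigma(A)$ vanish, and the long exact sequence of the bundle shows that $A$ is K-stable.

Now let $A$ be pure. By \cite[Theorem 5.8]{seth-vilalta}, if $X$ is a finite-dimensional compact metric space and $C(X,A)$ has the Global Glimm Property, then $C(X,A)$ is pure. By Lemma \ref{interval}, this applies to all cubes $[0,1]^j$. Pureness passes to inductive limits and quotients (\cite{ptv}), and every compact metric space embeds in the Hilbert cube. The second assertion follows.
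\end{proof}

Almost divisibility entered the proof of Theorem \ref{nilpotentsTH} only through the Global Glimm Property and the construction of the algebra $D$. The first is automatic for projectionless algebras with strict comparison. We have not been able to dispense with the second.

\begin{question}
Let $A$ be projectionless with strict comparison. Are the products of two nilpotents dense in $A$?
\end{question}

By Theorems \ref{nilpotentsTH} and \ref{projectionlessTH} and \cite[Theorem E]{thiel}, a counterexample would carry a lower semicontinuous 2-quasitrace that is not a trace.

\end{document}
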